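\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.55cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Exact Thresholds for Ensuring Commutativity of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order beyond which B.~H. Neumann's commutativity condition forces a group to be abelian. Suppose that, whenever $M$ and $N$ are subsets of a group with $|M|=m$ and $|N|=n$, some element of $M$ commutes with some element of $N$. Let $f(m,n)$ be the largest order of a nonabelian group with this property. The previous general bound was exponential. We compute $f(m,n)$ for all $m$ and $n$, answering Neumann's question. In particular,
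\[
f(m,n)\le2(m-1)(n-1)\quad(m,n\ge2),\qquad f(n,n)=2^{2\lceil\log_2n\rceil-1}\quad(n\ge3).
\]
For $m,n\ge5$ the extremal groups are extraspecial $2$-groups or extraspecial $3$-groups, and both primes occur. For $r$ sets of sizes $n_1\le\dots\le n_r$ with $n_r\ge5$, we show that the corresponding threshold is $\Theta(2^rn_{r-1}n_r)$, uniformly in all parameters, and we find it exactly when $r$ is large and $n_{r-1}\ge5$. The proofs pass from a central factor of the derived subgroup to a scalar alternating form, and use anchor composition and exact centralization to show that other commutator structures cannot compete.
\end{abstract}

\section{Introduction}

Call two subsets of a group \emph{opposed} if no element of one commutes with an element of the other. We study
\[
f(m,n)=\sup\{|G|:G\text{ is nonabelian and has no opposed subsets of sizes }m\text{ and }n\},
\]
with the value $0$ if there is no such group. In 2000, B.~H. Neumann asked which relations between $|G|$, $m$ and $n$ guarantee that a finite group without such subsets is abelian \cite{Neumann2001}. The question is a two-set version of a problem of Erd\H{o}s on the largest size $\omega(G)$ of a pairwise noncommuting set. Neumann had shown that $G/Z(G)$ is finite when $\omega(G)$ is finite \cite{Neumann1976}, and Pyber had bounded its order exponentially in $\omega(G)$ \cite{Pyber}. Abdollahi, Azad, Mohammadi Hassanabadi and Zarrin \cite{AAHZ} gave a partial answer to the two-set question: an exponential upper bound for $f(m,n)$, and a polynomial bound for insoluble groups.

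Let $\Gamma_G$ be the graph in which two elements of $G$ are adjacent when they do not commute. Erd\H{o}s's condition excludes a complete subgraph of $\Gamma_G$, and Neumann's excludes a complete bipartite subgraph. Ahmadkhah, Marzang and Zarrin \cite{AMZ} studied the condition that excludes a complete multipartite subgraph with equal parts. We allow arbitrary parts. For $r\ge2$ and $n_1\le\dots\le n_r$, let $f(n_1,\dots,n_r)$ be the supremum of the orders of groups with $\omega(G)\ge r$ that have no pairwise opposed subsets of sizes $n_1,\dots,n_r$. Groups with $\omega(G)<r$ lack such subsets for a trivial reason, and for $r=2$ they are the abelian groups.

The complete case is now well understood. Lecomte found the exponential growth rate of the abelian covering number in terms of $\omega(G)$ \cite{L1}, and later the exact extremal values of that number and of $[G:Z(G)]$ \cite{L2,L3,L4}. These theorems apply to Neumann's condition through the inequality $\omega(G)<m+n$, but they can only give exponential bounds in this way. The true dependence on the sizes of the sets is bilinear.

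We determine $f(m,n)$ for all $m$ and $n$ (Theorem~\ref{thm:two}). For $m,n\ge5$ it lies between $mn/4$ and $2(m-1)(n-1)$, and it is an odd power of $2$ or of $3$. For example,
\[
f(7,972)=2^{11},\qquad f(7,973)=3^7.
\]
For any number of sets we prove (Theorem~\ref{thm:many}) that
\[
2^{r-4}n_{r-1}n_r\le f(n_1,\dots,n_r)\le C\,2^rn_{r-1}n_r\qquad(n_r\ge5)
\]
with an absolute constant $C$. We obtain the exact value when $n_{r-1}\ge5$ and $r$ is at least an absolute constant $r_0$. For $3\le r<r_0$ we obtain only the order of magnitude.

The method comes from \cite{L1}. There a central factor of the derived subgroup is converted into a scalar alternating form. Cliques from different forms are then either added, by means of anchors, or multiplied, after exact centralization. We use these two operations for a different purpose: to build a clique of prescribed size whose \emph{centralizer} has small index. An isotropic subgroup of that centralizer then expands the vertices of the clique into large opposed sets. To keep the losses independent of the $n_i$, we first pass to a smallest quotient that still contains a clique of size $r$. For two sets, the exact comparison between the primes $2$ and $3$ needs one more ingredient, a version over $\F_3$ of the theorem of Kupavskii and Weltge on binary scalar products \cite{KW}.

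\section{Statement and finite reduction}

We first reduce the problem to finite groups that are minimal with respect to quotients, and then state the two theorems. Logarithms are binary and implied constants are absolute. A \emph{clique} is a pairwise noncommuting set.

Throughout, $r\ge2$ and $\bn=(n_1,\dots,n_r)$ is a nondecreasing sequence of positive integers. We write $a=n_{r-1}$ and $b=n_r$. A group is \emph{$\bn$-free} if it has no pairwise opposed subsets of sizes $n_1,\dots,n_r$. We shall often use the following observation: if $K\trianglelefteq H\le G$, then opposed subsets of $H/K$ lift to opposed subsets of $G$ that are $|K|$ times as large. A finite group $Q$ is \emph{$r$-critical} if $\omega(Q)\ge r$ and $\omega(Q/L)<r$ for every nontrivial normal subgroup $L$.

\begin{lemma}[Critical quotient]\label{lem:finite}
If $G$ is $\bn$-free and $\omega(G)\ge r$, then $G$ is finite and has an $r$-critical quotient $G/K$. Moreover $|K|<b$.
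\end{lemma}

\begin{proof}
We have $\omega(G)<n_1+\dots+n_r$, so $G/Z(G)$ is finite by \cite{Neumann1976}. The central cosets of the members of a clique are pairwise opposed, so $|Z(G)|<b$. Thus $G$ is finite. Choose $K\trianglelefteq G$ maximal with $\omega(G/K)\ge r$. Lifting a clique of $G/K$ shows that $|K|<b$.
\end{proof}

For real $t>0$, let $\lambda(t)$ be the least integer $\lambda\ge0$ with $t\le2^\lambda$, and put $\ell(t)=\lambda(t/2)$. Let $d_0$ be the largest even integer not exceeding $r-2+\ell(a)+\ell(b)$, and define
\[
f_2=2^{d_0+1}.
\]
Since $t\le2^{\ell(t)+1}$,
\begin{equation}\label{eq:f2}
f_2\ge2^{r-2+\ell(a)+\ell(b)}\ge2^{r-3+\ell(a)}b\ge2^{r-4}ab.
\end{equation}
When $\bn=(m,n)$ we need two more quantities. Put
\[
f_1=8\left\lfloor\frac{n-1}4\right\rfloor.
\]
Let $f_3$ be the largest number $3^{d+1}$ such that $d\ge2$ is even and $d=i+j+3$ for some integers $i,j$, possibly negative, satisfying
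\begin{equation}\label{eq:f3}
4\cdot3^i<\lceil m/6\rceil,\qquad 2\cdot3^j<\lceil n/6\rceil,
\end{equation}
or the same inequalities with $m$ and $n$ interchanged. Put $f_3=0$ if there is no such $d$.

\begin{theorem}[Two sets]\label{thm:two}
Let $1\le m\le n$. If $m\ge5$ or $n\ge9$, then
\[
f(m,n)=\max\{f_1,f_2,f_3\}.
\]
If $m\ge5$, the nonabelian $(m,n)$-free groups of order $f(m,n)$ are exactly the extraspecial groups of that order. The remaining values are as follows.
\[
\begin{array}{c|cccccccc}
m\backslash n&1&2&3&4&5&6&7&8\\\hline
1&0&0&0&0&8&8&8&8\\
2&&0&0&6&8&8&8&10\\
3&&&8&8&8&8&12&12\\
4&&&&8&8&10&12&12
\end{array}
\]
\end{theorem}

\begin{theorem}[Any number of sets]\label{thm:many}
There are absolute constants $C$ and $r_0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\bn$ one has $f(\bn)\le C\,2^rn_{r-1}n_r$.
\item[(ii)] If $n_r\ge5$, then $f(\bn)\ge f_2\ge2^{r-4}n_{r-1}n_r$.
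\item[(iii)] If $r\ge r_0$ and $n_{r-1}\ge5$, then $f(\bn)=f_2$, and the extremal groups are exactly the extraspecial groups of that order.
\end{enumerate}
\end{theorem}

\section{Global estimates}

Besides Neumann's theorem, the proofs use the following published bounds.

\begin{lemma}[Classes and derived subgroup]\label{lem:bfc}
Let $X$ be a finite group with $\omega(X)<r$. Then every conjugacy class of $X$ has at most $4r^2$ elements, and $\log|X'|=O(\log^2r)$.
\end{lemma}

\begin{proof}
The first assertion follows from \cite[Lemma 3.1]{Pyber}. Neumann and Vaughan-Lee \cite{NVL} showed that $|X'|\le\beta^{(3+5\log\beta)/2}$ if all classes have size at most $\beta$. This gives the second.
\end{proof}

\begin{lemma}[Average centralizer order]\label{lem:GR}
If a finite group $X$ has trivial Fitting subgroup, then the average of $|C_X(x)|$ over $x\in X$ is an integer not exceeding $|X|^{1/2}$.
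\end{lemma}

\begin{proof}
The average is the number of conjugacy classes of $X$. The bound for that number is due to Guralnick and Robinson \cite[Theorem 10]{GR}.
\end{proof}

\section{Symplectic toolkit}

Call a finite group $B$ \emph{scalar} if $B'$ is central and has order $1$ or a prime $p$. In the second case $[x^p,y]=[x,y]^p=1$, so $B/Z(B)$ is a vector space over $\F_p$ on which commutation is a nondegenerate alternating form. We use the words \emph{clique} and \emph{opposed} in such a space with orthogonality in place of commutation. In this section we solve the problem over $\F_2$ and prove what we need over fields of odd order.

The first lemma is contained in \cite[Lemmas 4.3 and 4.4]{L1}; see also \cite{CDPS} for large cliques in dimension six.

\begin{lemma}[Scalar cliques]\label{lem:cliques}
For $s\ge1$, a symplectic space of dimension $2s$ over $\F_2$ has a clique of size $2s+1$, and one of dimension $6s$ over $\F_3$ has a clique of size $12s+1$.
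\end{lemma}

\begin{proof}
If $D_1,D_2$ are cliques in orthogonal summands and $u\in D_1$, then $(D_1\setminus\{u\})\cup(u+D_2)$ is a clique of size $|D_1|+|D_2|-1$. So we may take $s=1$. Over $\F_2$ use the three nonzero vectors. Over $\F_3$ use $\F_{27}^2$ with the form $\Tr(xy'-x'y)$ and the $13$ vectors $(u,u^{-1})$ with $u$ of norm $1$. Two of them have pairing $\Tr w-\Tr w^{-1}$, where $w\ne1$ has norm $1$. This is the norm of $w-1$, so it is nonzero.
\end{proof}

\begin{lemma}[Binary criterion]\label{lem:binary}
A symplectic space of dimension $d$ over $\F_2$ has pairwise opposed subsets of sizes $n_1,\dots,n_r$ if and only if
\[
d\ge r-1+\lambda(a)+\lambda(b).
\]
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be such subsets, and choose $v_i\in X_i$. Let $U$ be spanned by the differences of elements of $X_{r-1}$. Then $\dim U\ge\lambda(a)$, and $U$ is orthogonal to $X_i$ for $i\ne r-1$. Suppose that $\sum_{i\in S}v_i\in U$ for a nonempty $S\subseteq\{1,\dots,r-1\}$. Pairing with $v_r$ shows that $|S|$ is even. Hence $S$ contains some $i\ne r-1$, and pairing with $v_i$ shows that $|S|$ is odd, a contradiction. Thus $W=U+\langle v_1,\dots,v_{r-1}\rangle$ has dimension at least $\lambda(a)+r-1$. Since $X_r\subseteq v_r+W^\perp$, the inequality follows.

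Conversely, the inequality implies $d-2\lambda(a)\ge r-1$. Choose a nondegenerate subspace of dimension $2\lambda(a)$ and a maximal isotropic subspace $U$ of it. By Lemma~\ref{lem:cliques}, the orthogonal complement of the nondegenerate subspace contains a clique $v_1,\dots,v_r$. Define $W$ as before. The sets $v_1+U,\dots,v_{r-1}+U$ and $v_r+W^\perp$ are pairwise opposed and large enough.
\end{proof}

For two sets, only the duality given by the form matters. Consider two $d$-dimensional $\F_p$-spaces with a perfect pairing, and call their one-dimensional subspaces \emph{points}. An \emph{$(s,t)$-configuration in dimension $d$} consists of $s$ points of the first space and $t$ points of the second, none of the former being orthogonal to any of the latter.

\begin{lemma}[Basic configurations]\label{lem:config}
Let $i,j\ge0$. There is an $(sp^i,tp^j)$-configuration in every dimension $d\ge e+i+j$ in each of the following cases:
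\begin{enumerate}
\item[(i)] $e=1$ and $s=t=1$;
\item[(ii)] $e=2$ and $s+t\le p+1$;
\item[(iii)] $e=3$, $p=3$ and $\{s,t\}=\{3,4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin a coordinate that is arbitrary on one side and zero on the other. This raises the dimension by one and multiplies the number of points on the first side by $p$. It therefore suffices to take $i=j=0$ and $d=e$. Case (i) is clear. In (ii), each of the $p+1$ points is orthogonal to exactly one point. In (iii), use the three coordinate axes and the four points $\langle(1,\pm1,\pm1)\rangle$.
\end{proof}

The next lemma limits configurations over $\F_3$. Its analogue over the reals is the theorem of Kupavskii and Weltge \cite{KW}, and we adapt their induction.

\begin{lemma}[Spanning ternary pairs]\label{lem:KW}
Let $X$ and $Y$ be $\F_3$-spaces of dimension $e\ge1$ with a perfect pairing. Let $M=-M$ span $X$, let $N=-N$ span $Y$, and suppose that $\langle x,y\rangle\ne0$ for all $x\in M$ and $y\in N$. Then
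\[
|M|,|N|\le2^e,\qquad |M||N|\le e\,2^{e+1}.
\]
\end{lemma}

\begin{proof}
If a family of linear forms separates the vectors of a subspace $W$, then at most $2^{\dim W}$ vectors of $W$ are nonzero on all the forms. To see this, choose coordinates on $W$ from the family. In particular, $M$ and $N$ meet each subspace $W$ in at most $2^{\dim W}$ vectors. This proves the first assertion, and the second when $e=1$.

Let $e\ge2$. Choose distinct $y_0,y_1\in N$ for which
\[
M_+=\{x\in M:\langle x,y_0\rangle=\langle x,y_1\rangle\}
\]
is as large as possible, and put $M_-=M\setminus M_+$. If $y,y'\in N$ are independent, then at each $x\in M$ the form $y$ agrees with $y'$ or with $-y'$. Hence $|M_+|\ge|M_-|$. Let $\overline N$ be the set of restrictions of members of $N$ to the nonzero proper subspace $\langle M_+\rangle$. By induction,
\[
|M_+||\overline N|\le(e-1)2^e.
\]
Suppose that distinct $y,y'\in N$ have the same restriction. By maximality they take opposite values at every element of $M_-$, so $y$ determines $y'$. Thus the fibres of $N\to\overline N$ have size one or two. Let $t$ be the number of fibres of size two.

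For such a fibre, $(y+y')/2$ lies in $M_-^\perp$ and agrees with $y$ on $M_+$. It therefore determines the fibre and is nonzero at every element of $M_+$. Since $M_+$ separates the vectors of $M_-^\perp$, we have $t\le2^{e-\dim\langle M_-\rangle}$, and so $t|M_-|\le2^e$. Finally,
\begin{align*}
|M||N|&=|M_+|(|\overline N|+t)+|M_-|(|\overline N|-t)+2t|M_-|\\
&\le2|M_+||\overline N|+2t|M_-|\le e\,2^{e+1}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Ternary gap]\label{lem:gap}
Let $i,j\in\mathbb Z$. If there is an $(s,t)$-configuration in dimension $d$ over $\F_3$ with $s>4\cdot3^i$ and $t>2\cdot3^j$, then $d\ge i+j+4$.
\end{lemma}

\begin{proof}
Let $M$ and $N$ be the sets of nonzero vectors on the given points, so that $|M|>8\cdot3^i$ and $|N|>4\cdot3^j$. Put
\[
u=\dim(\langle M\rangle\cap N^\perp),\qquad v=\dim(\langle N\rangle\cap M^\perp).
\]
The quotients of $\langle M\rangle$ and $\langle N\rangle$ by these two subspaces are perfectly paired. Their common dimension $e$ satisfies $e\ge1$ and $e+u+v\le d$. The images of $M$ and $N$ have more than $8\cdot3^{i-u}$ and $4\cdot3^{j-v}$ elements. It is therefore enough to treat the case in which $M$ and $N$ span and $d=e$.

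Suppose that $i+j\ge e-3$, and apply Lemma~\ref{lem:KW}. If $e\ge6$, then $|M||N|>32\cdot3^{e-3}>e2^{e+1}$, a contradiction. For $e=1,2,3,4,5$, the bounds $|M|,|N|\le2^e$ show that $(i,j)$ is coordinatewise at most
\[
(-2,-1),\quad(-1,-1),\quad(-1,0),\quad(0,1),\quad(1,1),
\]
respectively. This excludes $e\le3$ and determines $(i,j)$ for $e=4,5$. As $|M|$ and $|N|$ are even, we get $|M||N|\ge10\cdot14>128$ when $e=4$, and $|M||N|\ge26\cdot14>320$ when $e=5$. Both are impossible.
\end{proof}

\subsection{The extraspecial lower bounds}

Each of $f_1$, $f_2$ and $f_3$ is the order of a scalar group.

\begin{lemma}[Extremal examples]\label{lem:examples}
Suppose that $b\ge5$. Every extraspecial group of order $f_2$ is $\bn$-free and has a clique of size $r$. If $\bn=(m,n)$, there is a nonabelian $\bn$-free group of order $f_1$, and if $f_3\ne0$ every extraspecial group of order $f_3$ is $\bn$-free.
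\end{lemma}

\begin{proof}
Since $\ell(b)\ge2$, we have $d_0\ge r-1$, and Lemma~\ref{lem:cliques} gives the clique. Pairwise opposed sets of sizes $n_i$ would have images of sizes at least $\lceil n_i/2\rceil$ in the central quotient. By Lemma~\ref{lem:binary} this requires $d_0\ge r-1+\ell(a)+\ell(b)$, which is false.

Next take the direct product of the quaternion group of order $8$ and a cyclic group of order $f_1/8$. Every centralizer has index at most two, so each element fails to commute with at most $f_1/2<n$ elements.

In an extraspecial $3$-group, each point of the central quotient accounts for six noncentral elements. Opposed sets of sizes $m$ and $n$ would give a $(\lceil m/6\rceil,\lceil n/6\rceil)$-configuration. For a group of order $f_3$ this contradicts \eqref{eq:f3} and Lemma~\ref{lem:gap}.
\end{proof}

\section{The two-set upper bound}

We now bound the order of $G$ according to the structure of a critical quotient $Q=G/K$. If $Q$ is scalar with $|Q'|=p$, we write $d=\dim Q/Z(Q)$ and $z=|K||Z(Q)|$. Then
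\[
|G|=zp^d,\qquad p\mid z,
\]
and each vector of $Q/Z(Q)$ lifts to $z$ elements of $G$. If $z=p$, then $G=Q$ is extraspecial. We treat $p=2$ for every $r$, since both theorems need this case.

\begin{proposition}[Binary quotients]\label{prop:binary}
Let $G$ be $\bn$-free, with an $r$-critical quotient $Q$ such that $|Q'|=2$. Then $8$ divides $|G|$, and at least one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is extraspecial and $|G|\le f_2$;
\item[(ii)] $|G|<f_2$;
\item[(iii)] $|G|\le2^{r-1}(b-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A normal subgroup of order two is central, so $Q$ is scalar and $8$ divides $z2^d$. Lemma~\ref{lem:binary}, applied to the sizes $1,\dots,1$ and to the sizes $\lceil n_i/z\rceil$, gives
\[
r-1\le d\le r-2+\lambda(a/z)+\lambda(b/z).
\]
If $z=2$, then (i) holds. If $4\le z<a$, choose $e\ge1$ with $2^{e+1}\le z<2^{e+2}$. Then $\lambda(a/z)\le\ell(a)-e$ and $\lambda(b/z)\le\ell(b)-e$. Hence $d\le d_0-2e$, and $|G|<2^{d_0+2-e}\le f_2$. If $z\ge a$, then $\lambda(b/z)\ge d-r+2\ge1$. Thus $b-1\ge z2^{d-r+1}$, which is (iii).
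\end{proof}

In the rest of this section, $G$ is a nonabelian $(m,n)$-free group with $m\le n$, and $Q=G/K$ is a $2$-critical quotient. Put $\mu=m-1$, $\nu=n-1$ and $\kappa=|K|$. The definitions and \eqref{eq:f2} give
\begin{equation}\label{eq:compare}
f_1\ge2\nu-6,\qquad f_2\ge2^{\ell(m)-1}n>\frac{\mu\nu}4,\qquad f_2\ge2^{2\ell(m)+1}\ge\frac{m^2}2.
\end{equation}
The following description of $Q$ is classical; compare \cite{Newman}.

\begin{lemma}[Three types of quotient]\label{lem:types}
Either $Q$ is scalar, or $Q$ is a Frobenius group with abelian kernel and abelian complement, or $Q$ has trivial Fitting subgroup.
\end{lemma}

\begin{proof}
Every nontrivial normal subgroup contains $L=Q'$. If $L$ is central, it has prime order. If $L$ is nonabelian, the Fitting subgroup is trivial. Otherwise $L$ is a nontrivial irreducible module for the abelian group $Q/L$, so $C_L(x)=1$ for every $x\notin C_Q(L)$. For such an $x$ we have $x^L=xL=x^Q$. Hence $Q=L\rtimes S$, where $S=C_Q(x)$ is abelian. The subgroup $C_S(L)$ is central and does not contain $L$, so it is trivial.
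\end{proof}

\subsection{Odd primes}

\begin{proposition}[Odd scalar quotients]\label{prop:odd}
Suppose that $Q$ is scalar and $p=|Q'|$ is odd. Then either $|G|<\max\{f_1,f_2\}$, or $m\ge7$ and $G$ is an extraspecial $3$-group of order at most $f_3$.
\end{proposition}

\begin{proof}
Put $m'=\lceil m/((p-1)z)\rceil$ and $n'=\lceil n/((p-1)z)\rceil$. There is no $(m',n')$-configuration in dimension $d$, and
\[
\mu\ge(p-1)z(m'-1),\qquad\nu\ge(p-1)z(n'-1).
\]
We use Lemma~\ref{lem:config} and \eqref{eq:compare} throughout. If $m'=1$, then $n'>p^{d-1}$, so $|G|\le\frac32\nu$. As $|G|\ge27$, we have $\nu\ge18$ and $|G|<2\nu-6\le f_1$. Assume from now on that $m'\ge2$, so that $m\ge7$.

Let $p\ge5$. If $m'\le3$, then $n'>(p-2)p^{d-2}$, and so $\nu\ge\frac{12}{25}|G|$. Since $m>20$, we get $|G|<8n\le f_2$. If $m'\ge4$, choose $i,j\ge0$ with $3p^i<m'\le3p^{i+1}$ and $3p^j<n'\le3p^{j+1}$. The $(3,3)$-configuration shows that $d\le i+j+3$. Therefore
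\[
\mu\nu\ge9(p-1)^2z^2p^{d-3}\ge9(1-1/p)^2|G|>4|G|,
\]
and $|G|<f_2$.

Let $p=3$. If $m'=2$, then $n'>2\cdot3^{d-2}$, and so $|G|\le\frac94\nu$. When $z=3$, condition \eqref{eq:f3} holds with $i=-1$ and $j=d-2$, so $|G|\le f_3$. When $z\ge6$, we have $m>12$ and $|G|<4n\le f_2$.

Finally let $p=3$ and $m'\ge3$. Write $m'=\xi3^i$ and $n'=\eta3^j$, with $i,j\ge0$ and $2<\xi,\eta\le6$. The $(2,2)$-configuration shows that $d\le i+j+3$. If $d\le i+j+2$, or if $\xi,\eta>3$, then $(m'-1)(n'-1)\ge3^{d-1}$. In that case $\mu\nu\ge4|G|$ and $|G|<f_2$. Otherwise $d=i+j+3$ and $\min\{\xi,\eta\}\le3$, so the $(3,4)$-configuration forces $\max\{\xi,\eta\}>4$. Consequently
\[
\mu\nu\ge4z^2\cdot8\cdot3^{d-3}=\tfrac{32}{27}z|G|.
\]
If $z\ge6$, this gives $|G|<f_2$. If $z=3$, then $|G|\le f_3$ by the definition of $f_3$.
\end{proof}

Applying the three estimates for $p=3$ to an extraspecial group of order $f_3$, we also obtain
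\begin{equation}\label{eq:f3bound}
f_3\le\tfrac32\nu\quad(m\le6),\qquad f_3\le\max\{\tfrac94\nu,\tfrac9{32}\mu\nu\}\quad(m\ge7).
\end{equation}

\subsection{Nonnilpotent quotients}

\begin{proposition}[Frobenius quotients]\label{prop:frob}
If $Q$ is of the second type in Lemma~\ref{lem:types}, then $|G|\le\frac32(\mu+\nu)$. Moreover, $|G|<f_2$ if $m\ge5$, and $|G|\le\max\{f_1,f_2\}$ if $m\le4$ and $n\ge9$.
\end{proposition}

\begin{proof}
Let the kernel and complement have orders $q\ge3$ and $c\ge2$. The kernel and the $q$ complements, each with the identity removed, are pairwise opposed and partition $Q\setminus\{1\}$. Put $t=\lceil m/(\kappa(c-1))\rceil$. If $t>q$, then $\nu\ge\mu\ge|G|/2$. Otherwise, oppose $t$ of the complements to all the other parts and lift to $G$. This gives
\begin{equation}\label{eq:frob}
\nu\ge|G|-\kappa-t\kappa(c-1)\ge|G|-|G|/q-\mu.
\end{equation}
In both cases $|G|\le\frac q{q-1}(\mu+\nu)\le\frac32(\mu+\nu)$. Note that $|G|\notin\{17,32,33\}$, since $G$ is not nilpotent.

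Let $m\ge5$. Then $|G|\le3(2^{\ell(m)}+2^{\ell(n)})-3$. This is less than $2^{\ell(m)+\ell(n)}\le f_2$ unless $\ell(m)=2$ and $\ell(n)\le3$. In that case it is at most $33$, so $|G|<32=f_2$.

Let $m\le4$ and $n\ge9$, and put $s=\lfloor\nu/4\rfloor\ge2$, so that $f_1=8s$. If $m\ge3$, then $|G|\le6s+9$. This is at most $f_1$ when $s\ge5$, and gives $|G|<32\le f_2$ when $s\le4$. If $m\le2$, then $|G|\le6s+6$, which is at most $f_1$ when $s\ge3$. When $s=2$ we have $\mu+\nu\le12$, so $|G|>f_1$ would force $|G|=18$ and $q=3$. Then $c=2$, $\kappa=3$ and $t=1$, and \eqref{eq:frob} gives $\nu\ge12$, contrary to $s=2$.
\end{proof}

\begin{proposition}[Insoluble quotients]\label{prop:insoluble}
If $Q$ has trivial Fitting subgroup, then $|G|<\max\{f_1,f_2\}$.
\end{proposition}

\begin{proof}
We may assume that $|G|\ge f_2$, so $m\le\sqrt{2|G|}$ by \eqref{eq:compare}. We claim that some set of $m$ elements is opposed to a set of at least $\delta|G|$ elements, where
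\[
\delta=\tfrac7{12}\quad(m\le8),\qquad\delta=\tfrac14\quad(9\le m\le16),\qquad\delta=\tfrac18\quad(m\ge17).
\]
The claim gives $\nu\ge\delta|G|$. For $m\ge9$ this implies $|G|<2^{\ell(m)-1}n\le f_2$. For $m\le8$ we get $\nu\ge35$, because $|G|\ge60$, and hence $|G|\le\frac{12}7\nu<2\nu-6\le f_1$.

To prove the claim, put $q=|Q|$. If $q<336$, then $Q$ is $A_5$, $S_5$ or $\mathrm{PSL}_2(7)$. Take the elements of order $5$, $5$ or $7$, respectively. They make up at least $1/5$ of $Q$ and are opposed to all other nonidentity elements, which make up at least $7/12$ of $Q$. Since $m\le\sqrt{2|G|}\le|G|/5$, the lifts of these sets suffice.

For $q\ge336$ we use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Put $t=\lceil m/\kappa\rceil$. Then $t\le m$ and $t\le\sqrt{2q}$; the second bound is immediate if $\kappa=1$, and follows from $t\le\sqrt q+1$ otherwise. Let $k\le\sqrt q$ be the average in Lemma~\ref{lem:GR}. For a random $t$-subset of $Q$, the expected proportion of elements commuting with none of its members is, by convexity,
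\[
\frac1q\sum_{y\in Q}\frac{\binom{q-|C_Q(y)|}t}{\binom qt}
\ge\frac{\binom{q-k}t}{\binom qt}
\ge\left(1-\frac k{q-t}\right)^t
\ge\exp\left(-\frac t{\sqrt q-\sqrt2-1}\right).
\]
The last fraction is at most $0.51$ if $t\le8$, at most $1.01$ if $t\le16$, and at most $1.63$ in all cases. The corresponding exponentials exceed $7/12$, $1/4$ and $1/8$. Lifting to $G$ proves the claim.
\end{proof}

\section{Anchors and exact centralization}

For $r>2$ the derived subgroup of a critical group may have many chief factors, and Lemma~\ref{lem:types} has no direct analogue. We replace it by an alternative between a clique with a large centralizer and a large scalar subgroup. The proof combines the two operations of \cite[Lemmas 5.5 and 5.7]{L1}. We sort commutators by their values instead of their levels in a central series, so nilpotency is not required.

\begin{lemma}[Product clique or scalar subgroup]\label{lem:dichotomy}
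Let $X$ be a finite group whose conjugacy classes have size at most $\beta$, and put $u=\lceil\sqrt r\rceil$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $X$ has a clique $T$ of size $r$ with $[X:C_X(T)]\le\beta^{2u}$;
\item[(ii)] $X$ has a scalar subgroup $B$ with $|B'|\le3$ and $[X:B]\le\beta^{6u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider lists of pairs $(x_i,y_i)$ such that $c_i=[x_i,y_i]\ne1$ and elements of different pairs commute. Call $\{c_i,c_i^{-1}\}$ the \emph{label} of the $i$th pair. Using the $y_i$ as anchors, put
\[
t_i=y_1\cdots y_{i-1}x_i.
\]
For $i<j$ we have $t_i=wx_i$ and $t_j=wy_iw'$, where $w$ and $w'$ commute with each other and with $x_i,y_i$. Hence $[t_i,t_j]=c_i$. A list of $u$ pairs thus gives a clique of size $u$ whose commutators lie in the labels of the list.

Choose a longest list of length at most $3u$ in which no label occurs more than $u$ times. Suppose that its length is $3u$, or that two labels each occur $u$ times. Then it contains two sublists of length $u$ with no common label. Indeed, in the first case we collect the pairs one label at a time until we have at least $u$ of them; we then have fewer than $2u$, so at least $u$ remain. Let $T_1,T_2$ be the cliques given by the two sublists. They centralize each other, so
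\[
[st,s't']=[s,s'][t,t']\qquad(s,s'\in T_1,\ t,t'\in T_2).
\]
As there is no common label, this is nontrivial unless $(s,t)=(s',t')$. Thus $T_1T_2$ is a clique of size $u^2\ge r$. It is centralized by $C_X(T_1\cup T_2)$, and (i) follows.

Otherwise, let $B$ be the centralizer of all elements in the list, so that $[X:B]\le\beta^{6u}$. Suppose that $B$ is nonabelian. By maximality, the label of every noncommuting pair in $B$ already occurs $u$ times. There is only one such label, say $\{c,c^{-1}\}$, and $B$ centralizes $c$. Choose $x,y\in B$ with $[x,y]=c$. Then $c^2=[x,y^2]\in\{1,c,c^{-1}\}$, so $B'=\langle c\rangle$ has order $2$ or $3$.
\end{proof}

\begin{lemma}[Cost of a scalar clique]\label{lem:cost}
Let $B$ be scalar with $|B'|\le3$, and let $s$ be a positive integer. Put $\theta=1$ if $|B'|\le2$ and $\theta=\frac12\log3$ if $|B'|=3$. Then either $[B:Z(B)]\le2^{\theta s+10}$, or $B$ has a clique $D$ of size $s$ with $[B:C_B(D)]\le2^{\theta s+10}$.
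\end{lemma}

\begin{proof}
We may assume that $|B'|=p>1$. Put $e=2\lceil s/2\rceil$ if $p=2$ and $e=6\lceil s/12\rceil$ if $p=3$. Then $p^e\le2^{\theta s+10}$. If $B/Z(B)$ has dimension less than $e$, the first alternative holds. Otherwise Lemma~\ref{lem:cliques} gives a clique of size $s$ in a nondegenerate subspace of dimension $e$. The centralizer of a lift of this clique has index at most $p^e$.
\end{proof}

These lemmas recover a bound of Lecomte \cite[Corollary 10.1]{L1}, in the form in which we use it.

\begin{corollary}[Large abelian subgroup]\label{cor:abelian}
A finite group $X$ with $\omega(X)<r$ has an abelian subgroup of index at most $2^{r/2+O(\sqrt r\log r)}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:bfc}, alternative (ii) of Lemma~\ref{lem:dichotomy} holds with $\beta=4r^2$. By Lemma~\ref{lem:cost}, $[B:Z(B)]\le2^{r+10}$. Take the preimage of a maximal isotropic subspace of $B/Z(B)$.
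\end{proof}

The next lemma is the reason for seeking cliques with large centralizers.

\begin{lemma}[Isotropic expansion]\label{lem:expand}
Let $X$ be a finite $\bn$-free group, and let $Y_1,\dots,Y_r$ be pairwise opposed subsets of size $h\ge1$. Let $B$ be a scalar subgroup centralizing all the $Y_i$, and suppose that the elements of each $Y_i$ lie in distinct left cosets of $B$. Then $|B|<2ab/h$.
\end{lemma}

\begin{proof}
Since $X$ is $\bn$-free, $h<b$. Put $a'=\lceil a/h\rceil$ and $b'=\lceil b/h\rceil$, so that $a'b'\le2ab/h$. Suppose that $|B|\ge a'b'$. We find an abelian subgroup $U\le B$ with $|U|\ge a'$ and $|C_B(U)|\ge b'$.

If $|Z(B)|\ge a'$, take $U=Z(B)$. Otherwise $|B'|=p>1$. A complete flag of isotropic subspaces lifts to a chain of abelian subgroups starting at $Z(B)$, with successive indices $p$. Each member $U$ satisfies
\[
|U||C_B(U)|=|B||Z(B)|\ge p|B|.
\]
The last member is its own centralizer, so its order is at least $\sqrt{|B|}\ge a'$. Let $U$ be the first member of order at least $a'$. Then $|U|<pa'$, and hence $|C_B(U)|\ge b'$.

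The sets $Y_1U,\dots,Y_{r-1}U$ and $Y_rC_B(U)$ are pairwise opposed. The first $r-1$ have at least $a$ elements and the last has at least $b$, a contradiction.
\end{proof}

\section{Critical groups}

We show that a critical group whose derived subgroup has order greater than two falls short of the extraspecial examples by a factor exponential in $r$.

Throughout this section, $Q$ is $r$-critical and $\bn$-free, and $L$ is a minimal normal subgroup. Since $\omega(Q/L)<r$, the conjugacy classes of $Q/L$ have size at most $4r^2$, and those of $Q$ have size at most $4r^2|L|$. By Corollary~\ref{cor:abelian}, we may fix a subgroup $A$ with
\begin{equation}\label{eq:A}
A'\le L\le A,\qquad [Q:A]\le2^{r/2+O(\sqrt r\log r)}.
\end{equation}

\begin{lemma}[Large minimal normal subgroup]\label{lem:large}
Either $\log|L|=O(\log^3r)$ or $|A|\le2^{O(\log^2r)}ab$.
\end{lemma}

\begin{proof}
\emph{Case 1: $L$ is central.} Then $|L|=p$ is prime, and we may assume that $p\ge r$. Some two members $x,y$ of a clique of size $r$ commute modulo $L$, so $c=[x,y]$ generates $L$. We have
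\[
[x^jy^{ij},x^{j'}y^{i'j'}]=c^{jj'(i'-i)}.
\]
Hence the $p$ sets $\{x^jy^{ij}:1\le j<p\}$, for $0\le i<p$, are pairwise opposed. Their elements are distinguished by their commutators with $x$ and $y$, so they lie in distinct cosets of the scalar group $B=C_A(\{x,y\})$. Form $r$ disjoint unions of these sets, each of size $h=(p-1)\lfloor p/r\rfloor\ge p^2/(4r)$. Lemma~\ref{lem:expand} gives $|B|\le8rab/p^2$. Since $[A:B]\le(4r^2p)^2$, we obtain $|A|\le128r^5ab$.

\emph{Case 2: $L$ is a noncentral elementary abelian $p$-group.} The group $\overline Q=Q/C_Q(L)$ is not a $p$-group, so some $p'$-element $x\in Q$ acts nontrivially on $L$. The normal closure of its image $\bar x$ lies in $\langle\bar x\rangle\overline Q{}'$. It is therefore generated by at most $1+\log|\overline Q{}'|$ conjugates of $\bar x$, and this number is $O(\log^2r)$ by Lemma~\ref{lem:bfc}. By irreducibility, $L$ is the product of that many conjugates of $[L,x]$. We may thus assume that $|[L,x]|\ge r$.

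Define $H$ by $H/L=\langle xL\rangle C_{A/L}(xL)$. Then $H/L$ is abelian and $|H|\ge|A|/(4r^2)$. Both factors of $L=[L,x]\times C_L(x)$ are normal in $H$. Choose $L_0\trianglelefteq H$ maximal subject to
\[
C_L(x)\le L_0\le L,\qquad [L:L_0]\ge r.
\]
Work in $H/L_0$, and put $W=L/L_0$. The element $x$ has no nontrivial fixed point on any quotient of the module $W$. As in Lemma~\ref{lem:types}, $H/L_0=W\rtimes S$, where $S$ is the centralizer of $x$ and is abelian.

Let $W_0$ be a minimal submodule of $W$. Then $[W:W_0]<r$, so $S_0=C_S(W/W_0)$ has index at most $|\Aut(W/W_0)|\le r^{\log r}$ in $S$. Let $E$ be the set of elements of $xS_0$ that act nontrivially on $W_0$. Since $x\in E$, the complement of $E$ in $xS_0$ is empty or a coset of a proper subgroup of $S_0$. Hence $|E|\ge|S_0|/2$.

An element of $E$ has no nontrivial fixed point on $W_0$, because $W_0$ is irreducible and $S$ is abelian. It has none on $W/W_0$, where it acts as $x$. Its centralizer in $H/L_0$ is therefore $S$. The abelian subgroups $S^w$, for $w\in W$, are distinct, so the sets $E^w$ are pairwise opposed. Form $r$ disjoint unions of at least $|W|/(2r)$ of these sets and lift them to $H$. The lifts have size at least $|H|/(4r^{1+\log r})$, and this must be less than $b$. Thus $|A|\le2^{O(\log^2r)}b$.

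\emph{Case 3: $L$ is nonabelian.} The group $X=A/C_A(L)$ contains a normal copy of $L$ with trivial centralizer, so its Fitting subgroup is trivial. Put $q=|X|\ge|L|$. We may assume that $q\ge16r^2$. By Lemma~\ref{lem:GR}, at least half of the elements of $X$ have centralizers of order at most $2\sqrt q$. Choose such elements successively, each outside the centralizers of its predecessors. This produces a clique of size $\lfloor\sqrt q/4\rfloor$ that is opposed to a set of at least $q/2$ elements. The clique contains $r-1$ disjoint sets of size $\lfloor\sqrt q/(4r)\rfloor\ge\sqrt q/(8r)$. After lifting to $A$, we have pairwise opposed sets, $r-1$ of size at least $\sqrt{|A|}/(8r)$ and one of size at least $|A|/2$. Hence $|A|<64r^2a^2$ or $|A|<2b$, and in either case $|A|\le64r^2ab$.
\end{proof}

\begin{theorem}[Exponential saving]\label{thm:critical}
There is an absolute constant $C_1$ such that every $r$-critical $\bn$-free group $Q$ with $|Q'|>2$ satisfies
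\[
|Q|\le C_12^{4r/5}ab.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:A} and Lemma~\ref{lem:large}, we may assume that $\log|L|=O(\log^3r)$. The classes of $Q$ then have size at most $\beta=2^{O(\log^3r)}$. We shall find a scalar subgroup $B$ that centralizes a clique of size $r$ and satisfies
\begin{equation}\label{eq:goal}
\log[Q:B]\le\tfrac12r\log3+O(\sqrt r\log^6r).
\end{equation}
Lemma~\ref{lem:expand} with $h=1$ then gives $|B|<2ab$, and the theorem follows because $\frac12\log3<\frac45$. Apply Lemma~\ref{lem:dichotomy} to $Q$.

Suppose first that it gives a clique $T$ as in (i). If $L$ is central, put $B=C_A(T)$. This group is scalar because $B'\le L$. If $L$ is not central, then $L\cap Z(Q)=1$, so there is a set $Y\subseteq Q$ with $|Y|\le\log|L|$ and $C_L(Y)=1$. Put $B=C_A(T\cup Y)$. Then $B'\le B\cap L=1$. In both cases \eqref{eq:goal} follows from \eqref{eq:A}.

Suppose instead that it gives a scalar subgroup $B_0$ as in (ii). If $|B_0'|=3$, put $B_1=B_0$ and $s=r$. If $|B_0'|\le2$, use $|Q'|>2$ to choose $x,y\in Q$ with $[x,y]\notin B_0'$, and put
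\[
B_1=C_{B_0}(\{x,y\}),\qquad s=\lceil r/2\rceil.
\]
Apply Lemma~\ref{lem:cost} to $B_1$ and $s$. In both cases
\[
\log[Q:B_1]=O(\sqrt r\log^3r),\qquad\theta s\le\tfrac12r\log3+1.
\]

If that lemma gives a clique $D$, put $B=C_{B_1}(D)$, so that \eqref{eq:goal} holds. When $|B_0'|=3$, the clique $D$ already has size $r$. Otherwise $B$ centralizes $xD\cup yD$. This is a clique of size $2s\ge r$, since $xD$ and $yD$ are cliques and
\[
[xv,yw]=[x,y][v,w]\ne1\qquad(v,w\in D).
\]

In the remaining case $[B_1:Z(B_1)]\le2^{\theta s+10}$. Choose $Y$ with $Q=\langle B_1,Y\rangle$ and $|Y|\le\log[Q:B_1]$, and put $B=C_{Z(B_1)}(Y)$. Then $B\le Z(Q)$, so $B$ centralizes any clique of size $r$. Also $[Z(B_1):B]\le\beta^{|Y|}$, which gives \eqref{eq:goal}.
\end{proof}

\section{Completion of the proofs}

It remains to compare the upper bounds with the examples of Lemma~\ref{lem:examples}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
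Let $G$ be nonabelian and $(m,n)$-free. By Lemmas~\ref{lem:finite} and~\ref{lem:types}, one of Propositions~\ref{prop:binary}, \ref{prop:odd}, \ref{prop:frob} and~\ref{prop:insoluble} applies. In case (iii) of Proposition~\ref{prop:binary}, the order of $G$ is a multiple of $8$ not exceeding $2(n-1)$, so it is at most $f_1$. Thus $|G|\le\max\{f_1,f_2,f_3\}$ whenever $m\ge5$ or $n\ge9$. Lemma~\ref{lem:examples} shows that this bound is attained. If $m\ge5$, then $f_1<2n\le f_2$, and the four propositions allow equality only for extraspecial groups.

If $m\le4$ and $n\le8$, then $f_1,f_2\le8$, and the same propositions give $|G|\le15$. For every nonabelian group of such an order, the noncentral elements span a complete multipartite subgraph of $\Gamma_G$. The part sizes are as follows, with exponents denoting multiplicities.
\[
\begin{array}{c|ccccc}
|G|&6&8&10&12&14\\\hline
\text{parts}&(2,1^3)&(2^3)&(4,1^5)&(3,2^4)\text{ or }(4,2^3)&(6,1^7)
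\end{array}
\]
The group has opposed sets of sizes $m$ and $n$ exactly when its parts can be divided into two classes with totals at least $m$ and $n$. This yields the table in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Part (ii) follows from Lemma~\ref{lem:examples} and \eqref{eq:f2}. Let $G$ be $\bn$-free with $\omega(G)\ge r$. Take $Q=G/K$ as in Lemma~\ref{lem:finite}, and put $\kappa=|K|<b$. Then $Q$ is $(\lceil n_1/\kappa\rceil,\dots,\lceil n_r/\kappa\rceil)$-free. If $|Q'|>2$, Theorem~\ref{thm:critical} gives
\begin{equation}\label{eq:saving}
|G|\le C_12^{4r/5}\kappa\lceil a/\kappa\rceil\lceil b/\kappa\rceil\le2C_12^{4r/5}ab.
\end{equation}
If $|Q'|=2$, Proposition~\ref{prop:binary} gives $|G|\le2^{r-1}ab$, since $2^{\ell(t)}\le t$ for $t\ge1$. This proves (i).

Choose $r_0$ so that $2C_12^{4r/5}<2^{r-4}$ for $r\ge r_0$. For such $r$, the bound \eqref{eq:saving} is less than $f_2$. If also $a\ge5$, then $2^{r-1}(b-1)<f_2$ by \eqref{eq:f2}. Hence $|G|\le f_2$, with equality only in case (i) of Proposition~\ref{prop:binary}. Together with Lemma~\ref{lem:examples}, this proves (iii).
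\end{proof}

\section{Immediate consequences}

We end with a simple form of the answer to Neumann's question and two consequences of the multipartite theorem.

\begin{corollary}[A bilinear commutativity criterion]\label{cor:criterion}
Let $2\le m\le n$. An $(m,n)$-free group of order greater than $2(m-1)(n-1)$ is abelian. The bound is attained when $m-1$ and $n-1$ are powers of $2$ whose product is a square greater than $1$. Moreover,
\[
f(n,n)=2^{2\lceil\log n\rceil-1}\qquad(n\ge3).
\]
\end{corollary}

\begin{proof}
All three assertions hold in the range of the table, so we may use the formula in Theorem~\ref{thm:two}. For integers $t\ge2$ we have $2^{\ell(t)}\le t-1$. Hence $f_2\le2(m-1)(n-1)$, with equality in the stated cases. The same bound holds for $f_1$ by definition and for $f_3$ by \eqref{eq:f3bound}. If $m=n\ge5$, then $f_2=2^{2\ell(n)+1}\ge n^2/2$, which exceeds $f_1$ and the bounds in \eqref{eq:f3bound}.
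\end{proof}

\begin{corollary}[One clique forces large opposed sets]
There is an absolute constant $c>0$ such that every finite group $G$ with $\omega(G)\ge r$ has $r$ pairwise opposed subsets, each of size at least $c\,2^{-r/2}|G|^{1/2}$. For every $r$ this is best possible up to an absolute constant factor.
\end{corollary}

\begin{proof}
Let $t\ge1$ be the largest common size of $r$ pairwise opposed subsets. Theorem~\ref{thm:many}(i) gives $|G|\le C2^r(t+1)^2\le4C2^rt^2$. Sharpness follows from part (ii).
\end{proof}

\begin{corollary}[Index of the centre]
Every $\bn$-free group satisfies $[G:Z(G)]=O(2^rn_{r-1}n_r)$.
\end{corollary}

\begin{proof}
If $\omega(G)\ge r$, apply Theorem~\ref{thm:many}(i). The other case is Lecomte's theorem \cite{L3,L4}: the largest central index of a group with $\omega(G)\le s$ is finite for every $s$, and equals $4^{\lfloor(s-1)/2\rfloor}$ for all but finitely many $s$.
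\end{proof}

\section*{Statements and Declarations}

\noindent\textbf{Use of the classification.} Theorems~\ref{thm:two} and~\ref{thm:many} depend on the classification of finite simple groups only through Lemma~\ref{lem:GR}.

\medskip
\noindent\textbf{Computation.} The proofs do not rely on computer calculations.

\medskip
\noindent\textbf{Use of artificial intelligence.} This paper, including its proofs, was written by an AI system.

\end{document}
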